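\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Var}{Var}

\title{Pseudo-Abelian integrals: absence of differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H=P_1^{a_1}\cdots P_k^{a_k}$ be a Darboux first integral of a planar polynomial system. If the exponents are commensurable, the integrals of rational forms along the ovals of $H$ satisfy Picard--Fuchs equations. It was not known whether some differential equation, possibly nonlinear, survives for other exponents.

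We prove that generically none does. A pseudo-Abelian integral is either affine in $\log h$ or satisfies no algebraic differential equation. Moreover, integrals which are linearly independent modulo affine functions are algebraically independent.

We also prove that no algebraic differential equation is satisfied by the period function of Volterra's predator--prey system, or by the return map at a very general focus of a polynomial vector field of degree at least two.
\end{abstract}

\maketitle

\section{Introduction and main results}

The explicit bounds \cite{BNY,BD} for the number of zeros of Abelian integrals are derived from Picard--Fuchs equations. When the unperturbed system is Darboux integrable rather than Hamiltonian, one has to deal with pseudo-Abelian integrals. Their zeros were studied by Novikov \cite{N}, by Bobie\'nski and Marde\v{s}i\'c \cite{BM}, and, in the presence of an exponential factor, by the three authors together \cite{BMN}. These works use a difference equation, the iterated variation relation, in place of a differential one.

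Novikov \cite[\S1.2.2]{N} observes that pseudo-Abelian integrals do not in general solve Fuchsian equations, and records that it is unknown whether they solve any reasonable linear or nonlinear differential equation of finite order. The uniform bound for limit cycles announced in \cite{O} is a statement of a different kind: a differential equation would give access to the methods \cite{BNY,Kh} which produce explicit bounds. Here we use the iterated variations to show that there is no such equation.

An analytic germ $f(h)$ is \emph{differentially algebraic} if $R(h,f,\dots,f^{(m)})=0$ for some nonzero polynomial $R$, and \emph{hypertranscendental} otherwise. Pfaffian and Noetherian functions, and solutions of linear equations with rational coefficients, are differentially algebraic. The class of differentially algebraic germs is closed under field operations, composition and inversion, see \cite{Ru}.

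Let $P_j\in\R[x,y]$ be nonconstant, let $a_j>0$, and put
\[
H=P_1^{a_1}\cdots P_k^{a_k},\quad \theta=d\log H,\quad M=P_1\cdots P_k,\quad a_\infty=\sum a_j\deg P_j .
\]

\begin{definition}\label{generic}
We call $H$ \emph{generic} if
\begin{enumerate}
\item the projective curves $P_j=0$ are smooth and reduced, and together with the line at infinity they form a normal crossing divisor;
\item the zeros of $\theta$ in $X=\{M\ne0\}\subset\C^2$ are nondegenerate, and $\int\theta\neq0$ along every path in $X$ joining two different zeros;
\item all the ratios $a_j/a_\infty$ are irrational.
\end{enumerate}
\end{definition}

Let $\gamma(h)\subset\{|H|=h\}$ be a continuous family of nonsingular real ovals, and put $u=\log h$. Denote by $\cI$ the complex vector space of all finite sums
\begin{equation}\label{integral}
I(u)=\sum_m\frac{d^m}{du^m}\int_{\gamma(e^u)}\frac{\varpi_m}{\theta}.
\end{equation}
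Here $\varpi_m$ are rational two-forms regular in $X$, and $\varpi/\theta$ is the Gelfand--Leray form. The space $\cI$ contains the pseudo-Abelian integral $\int_\gamma M^{-1}\eta$ of every polynomial deformation $M\theta+\ep\eta=0$: take $\varpi_0=\theta\wedge M^{-1}\eta$. It also contains the period function of the system: take $\varpi_0=M^{-1}dx\wedge dy$.

Let $\cK$ be the field of all meromorphic functions of $u\in\C$. It contains $\log h$ and all complex powers of $h$.

\begin{theorem}\label{main}
Let $H$ be generic.
\begin{enumerate}
\item If $I^1,\dots,I^r\in\cI$ are linearly independent modulo $\C+\C u$, then they are algebraically independent over $\cK$.
\item If $I\in\cI$ is not of the form $A+B\log h$, then $I,I',I'',\dots$ are algebraically independent over $\cK$. In particular, $I$ is hypertranscendental.
\item If the ovals shrink to a zero of $\theta$, then the only function $A+B\log h$ in $\cI$ is zero.
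\end{enumerate}
\end{theorem}

\begin{example}\label{LV}
The function $H=x^{a_1}y^{a_2}(1-x-y)^{a_3}$ is a first integral of a quadratic system with a center. The center is the only zero of $\theta$, and it is nondegenerate. So $H$ is generic as soon as condition (3) holds, for instance for the exponents $1,\sqrt2,\sqrt3$. All nonzero elements of $\cI$ are then hypertranscendental.
\end{example}

\begin{remark}
For given exponents and degrees, conditions (1) and (2) hold for almost all $P_j$. For (2), add to $P_1$ a small affine function $l$. This moves $\theta(p)$ in an arbitrary direction, so Sard's theorem gives nondegeneracy. The first variation of $\int_p^q\theta$ is $a_1(l(q)/P_1(q)-l(p)/P_1(p))$, which is nonzero for a suitable $l$.

Some arithmetic condition is necessary, because commensurable exponents give Abelian integrals. For $k=2$ condition (3) excludes exactly this case. For $k\ge3$ we do not treat the intermediate case in which some, but not all, of the ratios $a_j/a_\infty$ are rational.
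\end{remark}

Polynomials play no role in the proof, and we deduce Theorem \ref{main} from a statement on complex surfaces. Let $\overline X$ be a compact connected complex surface, $E=\bigcup E_\nu$ a normal crossing divisor with smooth components, and $X=\overline X\setminus E$. Let $\theta$ be a closed one-form, holomorphic in $X$, with logarithmic poles of residue $b_\nu\ne0$ along $E_\nu$. Suppose that all its periods are purely imaginary, so that $b_\nu\in\R$. We assume that
\begin{itemize}
\item[(A)] the zeros of $\theta$ in $X$ satisfy condition (2) of Definition \ref{generic};
\item[(B)] $b_\nu/b_\mu\notin\Q$ whenever $b_\nu>0>b_\mu$.
\end{itemize}
Let $\gamma$ be a one-cycle on a nonsingular level of the multivalued function $u=\int\theta$, continued to the nearby levels. Define the germs $I(u)$ by \eqref{integral}, now with arbitrary holomorphic two-forms on $X$.

\begin{theorem}\label{general}
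If such germs $I^1,\dots,I^r$ are linearly independent modulo $\C[u]$, then they are algebraically independent over $\cK$.
\end{theorem}

We do not treat general first integrals with an exponential factor. The method does apply to the best known one, $x^ay^be^{-ax-by}$, and there no arithmetic condition is needed.

\begin{theorem}\label{volterra}
For all $a,b>0$ the period of the system
\[
\dot x=bx(1-y),\qquad \dot y=-ay(1-x),\qquad x,y>0,
\]
is a hypertranscendental function of the value of the first integral.
\end{theorem}

Finally, the conclusion passes to non-integrable systems. Every polynomial vector field of degree $n$ with a nondegenerate focus can be brought, by an affine change of coordinates and a scaling of time, to the form
\begin{equation}\label{focus}
\dot z=(\alpha+i)z+\sum_{2\le j+l\le n}c_{jl}z^j\bar z^l,\qquad \alpha\in\R,\ c_{jl}\in\C .
\end{equation}

\begin{theorem}\label{return}
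Let $n\ge2$. For all parameters outside a countable union of proper real analytic subsets, the germ at $0$ of the first return map of \eqref{focus} to the positive real axis is hypertranscendental.
\end{theorem}

The closest earlier results that we know are Novikov's observation quoted above and Soufflet's example \cite{S} of an integral involving irrational powers which is not definable in $\R_{\mathrm{an},\exp}$. Both come from asymptotic expansions. Neither the shape of the expansion nor the variation relation excludes a nonlinear equation. For example, the difference of the two roots of $x^a(1-x)^b=h$ in $(0,1)$ is the sum of a series in $h^{1/a}$ and a series in $h^{1/b}$, and it is differentially algebraic.

The transport of cycles by vector fields and their annihilation by iterated variations are taken from \cite{BM,N,BMN}. Spreading an identity between integrals by Picard--Lefschetz monodromy goes back to Ilyashenko \cite{I}. The Zariski closure argument for transvections is classical in finite rank \cite{De,J}.

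\section{Plan of the proof}

\subsection{Analytic continuation}
Let $2\pi i\Lambda$ be the group of periods of $\theta$. It is countable, and $\Lambda\subset\R$. Let $\pi:\widetilde X\to X$ be the associated covering, with deck transformations $T^\lambda$, $\lambda\in\Lambda$. Then
\[
\pi^*\theta=d\phi,\qquad \phi\circ T^\lambda=\phi+2\pi i\lambda .
\]
Put $F_u=\phi^{-1}(u)$. The map $\pi$ is injective on $F_u$. Homology is taken with complex coefficients, and $\langle\cdot,\cdot\rangle$ is the intersection form.

By (A), the function $\phi$ takes different values at different critical points. The set $\Sigma$ of critical values is countable and lies in a strip $|\re u|\le L$. In general it is dense in some vertical lines, and $H_1(F_u)$ has infinite dimension. We show in Section \ref{sec:transport} that cycles can nevertheless be transported along all paths avoiding $\Sigma$, and that each individual cycle obeys the Picard--Lefschetz formula.

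\subsection{Two variation relations}
Over each half-plane $\Pi_\pm=\{\pm\re u>L\}$ the map $\phi$ is a trivial fibration (Lemma \ref{lift}). Hence
\[
H_1(F_u)=\cH_\pm:=H_1(\phi^{-1}(\Pi_\pm))\qquad\text{for }u\in\Pi_\pm,
\]
and $\Lambda$ acts on $\cH_\pm$ preserving the intersection form. Define the iterated variations
\[
\Var_-=\prod_{b_\nu>0}(T^{b_\nu}-1),\qquad \Var_+=\prod_{b_\nu<0}(T^{b_\nu}-1).
\]

\begin{proposition}\label{var}
$\Var_-^2=0$ on $\cH_-$, and $\Var_+^2=0$ on $\cH_+$.
\end{proposition}

The first relation is a form of the relation of \cite{BM,N} valid for all complex cycles. The second is the same relation at $h=\infty$. By (B), the steps of the first are incommensurable with the steps of the second.

\subsection{End of the proof}
An algebraic relation between integrals over $\gamma$ persists when we add to $\gamma$ any combination of the vanishing cycles connected to it in the Dynkin diagram. The two variation relations force each relevant component of this diagram to be invariant under a dense subgroup of $\Lambda$. So we may add to our integrals arbitrary combinations of densely many translates of vanishing integrals. These combinations take arbitrary values, and the relation must be trivial.

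\section{Transport of cycles}\label{sec:transport}

Call $\theta$ \emph{tame} if $X$ has a complete Hermitian metric in which $|\theta|$ is bounded away from zero outside a compact set (compare \cite{Br}). The form of Theorem \ref{general} is tame. Indeed, take a Hermitian metric on the logarithmic tangent bundle of $(\overline X,E)$. Near $E$ it is comparable to $|dz/z|^2+|dw|^2$ or to $|dz/z|^2+|dw/w|^2$, so it is complete on $X$. As the residues are nonzero, $\theta$ is a section of the dual bundle with no zeros on $E$.

In this section we only assume that $\theta$ is tame, has imaginary periods and satisfies (A). In particular, it has finitely many zeros.

\subsection{Lifting of paths}
A piecewise smooth path in $\C$ is \emph{admissible} if it avoids $\Sigma$. Since $\Sigma$ is countable, any two points outside it are joined by admissible circular arcs arbitrarily close to the segment. We lift paths to $\widetilde X$ orthogonally to the fibers of $\phi$.

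\begin{lemma}\label{lift}
An admissible path can be lifted from every point of its initial fiber. The lifts of all admissible paths of length at most $R$, issued from a compact set $K$, lie in a compact set depending only on $K$ and $R$.
\end{lemma}

\begin{proof}
Choose $\rho>0$ so that the critical points of $\phi$ are at mutual distances at least $5\rho$. Outside the balls of radius $\rho$ around them we have $|d\phi|\ge\kappa>0$. Consider a lift of a path of length at most $\kappa\rho$. Its part outside the balls has length at most $\rho$. So it meets at most one ball, and its diameter is at most $3\rho$.

Therefore the lifts in the statement, as long as they exist, stay within distance $3R/\kappa+3\rho$ of $K$. By completeness they stay in a compact set $K'$. A lift of a given path $\ell$ lies in the compact set $K'\cap\phi^{-1}(\ell)$, which contains no critical point. Hence it exists along all of $\ell$.
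\end{proof}

The lifts trivialize $\phi$ over any admissible path $\ell$. Lifts of segments trivialize it over $\Pi_\pm$. We obtain a \emph{transport} isomorphism $\ell_*$ between the homology groups of the end fibers. It preserves the intersection form, and
\begin{equation}\label{equiv}
T^\lambda\circ\ell_*=(\ell+2\pi i\lambda)_*\circ T^\lambda .
\end{equation}
Any continuous family of cycles over $\ell$ represents the transport of its initial member.

\begin{lemma}\label{trunc}
Let $K\subset\widetilde X$ be compact and $v\in\C$. There are a compact domain $N\supset K$ with smooth boundary and a disc $D$ centered at $v$ with the following property. The map $\phi:N\cap\phi^{-1}(D)\to D$ is either a trivial fibration, or a Lefschetz fibration with one critical point, lying over $v$.
\end{lemma}

\begin{proof}
Let $\psi\ge0$ be a smooth proper function on $\widetilde X$. By Sard's theorem, choose $c>\max_K\psi$ which is a regular value of $\psi$ and of its restriction to the smooth part of $F_v$. If $F_v$ contains a critical point $p$, require also $c\neq\psi(p)$. Put $N=\{\psi\le c\}$. Then $\phi|_{\partial N}$ is a submersion along $F_v$, hence over a small disc. The set $N$ contains finitely many critical points, at most one of them over $v$. Ehresmann's theorem completes the proof.
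\end{proof}

In particular, a class $\sigma\in H_1(F_v)$, $v\notin\Sigma$, extends to a continuous family of cycles over a full disc around $v$. Given the forms $\varpi_m$, formula \eqref{integral} with $\sigma$ in place of $\gamma$ thus defines a holomorphic germ $I_\sigma$ at $v$, linear in $\sigma$. Its analytic continuation along an admissible path $\ell$ is $I_{\ell_*\sigma}$. For $\sigma\in\cH_\pm$ the function $I_\sigma$ is holomorphic in $\Pi_\pm$, and
\begin{equation}\label{shift}
I_{T^\lambda\sigma}(u)=I_\sigma(u-2\pi i\lambda).
\end{equation}

\subsection{Picard--Lefschetz formula}
At every critical point $p$ choose coordinates in which $\phi=\phi(p)+zw$, compatibly with the deck transformations. There is $\ep_0>0$ such that for $0<|u-\phi(p)|<\ep_0$ the circles $\delta_p(u)=\{|z|=|w|\}\cap F_u$, oriented by $\arg z$, form a continuous family. A \emph{vanishing cycle of $p$} is the transport of one of them along an admissible path. An \emph{elementary transformation} is a map
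\[
\sigma\longmapsto\sigma+n\langle\sigma,\delta\rangle\delta,
\]
where $n\in\Z$ and $\delta$ is a vanishing cycle.

\begin{proposition}\label{PL}
Let $u\notin\Sigma$ and $\sigma\in H_1(F_u)$.
\begin{enumerate}
\item The image of $\sigma$ under any elementary transformation equals $\ell_*\sigma$ for some admissible loop $\ell$.
\item If admissible paths $\ell_0,\ell_1$ start at $u$ and have the same end, then $\ell_{1*}\sigma$ is obtained from $\ell_{0*}\sigma$ by finitely many elementary transformations.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a cycle representing $\sigma$.

(1) Follow backwards the path defining $\delta$, and prolong it inside the disc $|u-\phi(p)|<\ep_0$. In this way we reach every point of this disc outside $\Sigma$ by an admissible path of bounded length. By Lemma \ref{lift}, the transported representatives of $\sigma$ stay in one compact set $K$. Apply Lemma \ref{trunc} to $K\cup\{p\}$ and $v=\phi(p)$. Choose a small circle around $v$ which lies in $D$ and avoids $\Sigma$. Go to this circle, run along it $|n|$ times in the appropriate direction, and come back. The classical Picard--Lefschetz formula \cite{AGV}, applied in $N$, gives the claim.

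(2) Parametrize the paths by $[0,1]$ so that $g(s,t)=(1-s)\ell_0(t)+s\ell_1(t)$ is Lipschitz. Divide the square into $n^2$ equal cells. Map the boundary of the square by $g$. Map each interior vertex to a point outside $\Sigma$ within $1/n$ of its image under $g$. Map the interior edges to admissible arcs. This can be done so that all edges have images of length at most $C/n$, with $C$ independent of $n$.

A monotone edge path from $(0,0)$ to $(1,1)$ then gives an admissible path of length at most $2C$. The two extreme ones give $\ell_0$ and $\ell_1$. Along all these paths the representative of $\sigma$ stays in a compact set $K$ independent of $n$. Cover the closed disc of radius $2C$ around $u$ by finitely many discs of radius less than $\ep_0$, given by Lemma \ref{trunc} for this $K$. For large $n$ the image of the boundary of each cell lies in one of them.

Pass from $\ell_0$ to $\ell_1$ through monotone paths, moving across one cell at a time. At the initial corner of this cell the transported cycle lies in the corresponding domain $N$. By the Picard--Lefschetz formula in $N$, its two transports to the opposite corner coincide or differ by an elementary transformation. This remains true after transport along the common remaining part of the two paths.
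\end{proof}

\section{Variation relations}

\begin{proof}[Proof of Proposition \ref{var}]
We treat $\Var=\Var_-$. The other case follows on replacing $\theta$ by $-\theta$.

Near a point of a component $E_\nu$ with $b_\nu>0$ there are coordinates in which $E_\nu=\{z=0\}$ and $\theta=b_\nu\,dz/z+b\,dw/w$, possibly with $b=0$. A bidisc centered at the origin of such coordinates will be called a \emph{chart}. Cover the union of the components with positive residues by finitely many charts. Take them so small that any two which intersect lie in a common larger chart.

The function $\re\phi$ is univalued on $X$ and bounded below outside this cover. Hence for large $R$ the projection of $U=\{\re\phi<-R\}$ is contained in the cover. The space $\cH_-$ is spanned by closed curves lying in $U$.

For a chart $B$ put $\widetilde B=\pi^{-1}(B)\cap U$. This set is $\Lambda$-invariant. The rotations $z\mapsto e^{it}z$, $0\le t\le2\pi$, preserve $B$ and $\re\phi$. They lift to a homotopy in $\widetilde B$ from the identity to $T^{b_\nu}$. Since $T^{b_\nu}-1$ is a factor of $\Var$, there is an operator $k_B$ on the singular chains of $\widetilde B$ such that
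\begin{equation}\label{homotopy}
\Var=\partial k_B+k_B\partial .
\end{equation}

Cut a closed curve $\sigma\subset U$ into cyclically numbered arcs $\sigma_j\subset\widetilde B_j$, where $B_j$ belong to the cover and $\partial\sigma_j=q_j-q_{j-1}$. By \eqref{homotopy}, $\Var\sigma$ is homologous to
\[
\sum_j k_{B_j}\partial\sigma_j=\sum_j\bigl(k_{B_j}-k_{B_{j+1}}\bigr)q_j .
\]
Each term on the right has boundary $\Var q_j-\Var q_j=0$. It is therefore a cycle in $\widetilde B$, for a chart $B\supset B_j\cup B_{j+1}$. By \eqref{homotopy} again, $\Var$ maps it to a boundary.
\end{proof}

We combine the two relations by means of the next lemma, in which $(T^bf)(t)=f(t+b)$.

\begin{lemma}\label{twosided}
Let $f\in C^\infty(\R)$ be annihilated by $\prod_{i=1}^m(T^{b_i}-1)$ and by $\prod_{j=1}^n(T^{b'_j}-1)$, where all $b_i/b'_j$ are irrational. Then $f^{(mn)}=0$.
\end{lemma}

\begin{proof}
If $m=0$ or $n=0$, then $f=0$. Let $m=1$. The function $\prod_{j\ge2}(T^{b'_j}-1)f$ has the incommensurable periods $b_1,b'_1$, so it is constant. Thus $f'$ satisfies the assumptions with $n-1$ in place of $n$, and $f^{(n)}=0$ by induction. For general $m$, apply this case to $\prod_{i\ge2}(T^{b_i}-1)f$. It follows that $f^{(n)}$ satisfies the assumptions with $m-1$ in place of $m$.
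\end{proof}

\section{The orbit of a cycle}

Fix $u\notin\Sigma$. The \emph{diagram} is the graph whose vertices are all the vanishing cycles in $H_1(F_u)$, two of them being joined if their intersection number is nonzero. Lemma \ref{blocks} and Proposition \ref{closure} use only the assumptions of Section \ref{sec:transport}.

\begin{lemma}\label{blocks}
All vanishing cycles of a critical point $p$ lie in the same connected component of the diagram.
\end{lemma}

\begin{proof}
Any two of them are transports of one circle $\delta_p(u')$. By Proposition \ref{PL}, they are related by a chain of elementary transformations whose intermediate terms are again vanishing cycles of $p$. If a step $\delta\mapsto\delta+n\langle\delta,\delta'\rangle\delta'$ changes $\delta$, then both the old and the new cycle are joined to $\delta'$.
\end{proof}

So the components of the diagram correspond to the blocks of a partition of the set of critical points. By transport this partition does not depend on $u$, and by \eqref{equiv} the group $\Lambda$ permutes its blocks. The \emph{stabilizer} of a component is the stabilizer of its block in $\Lambda$.

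For $\gamma\in H_1(F_u)$, say that a component \emph{meets} $\gamma$ if it has a vertex $\delta$ with $\langle\gamma,\delta\rangle\neq0$. Let $\cM_\gamma$ be the linear span of all components meeting $\gamma$.

\begin{proposition}\label{closure}
\begin{enumerate}
\item $\ell_*\gamma\in\gamma+\cM_\gamma$ for every admissible loop $\ell$.
\item Let $R$ be a polynomial in $r$ variables whose coefficients are entire functions of $u$. If the identity $R(u,I^1_\sigma,\dots,I^r_\sigma)\equiv0$ holds for $\sigma=\gamma$, then it holds for all $\sigma\in\gamma+\cM_\gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) A vanishing cycle which is not orthogonal to $\gamma+\cM_\gamma$ belongs to a component meeting $\gamma$. So elementary transformations preserve $\gamma+\cM_\gamma$, and Proposition \ref{PL}(2) applies.

(2) Let $Z$ be the set of classes for which the identity holds. It meets every finite-dimensional subspace in a Zariski closed set. By analytic continuation and Proposition \ref{PL}(1), it is invariant under elementary transformations. Hence, if $\sigma\in Z$ and $\langle\sigma,\delta\rangle\ne0$, then $Z$ contains infinitely many points of the line $\sigma+\C\delta$, and so the whole line.

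Let $A\subset Z$ be a finite-dimensional affine subspace, and let $\delta$ be a vanishing cycle not orthogonal to $A$. The points with $\langle\sigma,\delta\rangle\ne0$ are dense in $A$, so $A+\C\delta\subset Z$. Starting from $A=\{\gamma\}$ and moving along the edges of the diagram, we can add in this way any finite set of vertices of the components meeting $\gamma$.
\end{proof}

\begin{proposition}\label{dense}
In the setting of Theorem \ref{general}, the stabilizer of every component meeting $\gamma$ is dense in $\R$.
\end{proposition}

\begin{proof}
We first show that such a component has an edge. Suppose that it consists of a single vertex, a vanishing cycle of $p$. By Lemma \ref{blocks}, each point $T^\lambda p$ then has exactly one vanishing cycle $\delta_\lambda$ in each regular fiber. Put $f(\lambda)=\langle\delta_\lambda,\gamma\rangle$, so that $f(0)\ne0$. Transport $\gamma$ to classes $\gamma_\pm\in\cH_\pm$. In both spaces $\cH_\pm$ we have
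\[
f(\lambda)=\langle T^\lambda\delta_0,\gamma_\pm\rangle .
\]
By Proposition \ref{var}, $f$ is annihilated by both $\Var_-^2$ and $\Var_+^2$.

The support of $f$ is finite in each interval $[-R,R]$. Indeed, fix $v\in\Pi_-$. For $|\lambda|\le R$ the class $\delta_0$ is represented in $F_{v-2\pi i\lambda}$ inside a fixed compact set $K$. So $T^\lambda\delta_0$ is represented in $F_v$ inside $T^\lambda K$. Only finitely many deck translates of $K$ meet a given representative of $\gamma_-$.

Now take a smooth bump function $\chi$ with $\chi(0)=1$. By (B) and Lemma \ref{twosided}, the function $\sum_\lambda f(\lambda)\chi(t-\lambda)$ is a polynomial. If the support of $\chi$ is small enough, this function is nonzero at $0$ and vanishes on some interval. This is a contradiction.

So the component contains cycles $\delta,\delta'$ with $\langle\delta,\delta'\rangle\ne0$. Suppose that its stabilizer is not dense. Then it equals $\lambda_0\Z$, possibly with $\lambda_0=0$. By (B), the set $\lambda_0\Q$ cannot contain residues of both signs. Say it contains no positive residue, the other case being symmetric. Transport $\delta$ and $\delta'$ along the same path to $\cH_-$, and put
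\[
g(\lambda)=\langle T^\lambda\delta,\delta'\rangle .
\]
If $g(\lambda)\ne0$, then $T^\lambda\delta$ lies in our component, so $\lambda\in\lambda_0\Z$. For $b\notin\lambda_0\Q$, the support of a nonzero $b$-periodic function meets infinitely many cosets of $\lambda_0\Z$. Thus $T^b-1$ acts injectively on the space of functions supported in finitely many cosets. Since $g(0)\neq0$, we get $\Var_-^2g\ne0$, contrary to Proposition \ref{var}.
\end{proof}

\section{Proof of Theorems \ref{general} and \ref{main}}

The assumption and the conclusion of Theorem \ref{general} are invariant under analytic continuation. So we may assume that $\gamma\in\cH_-$.

\begin{lemma}\label{poly}
If $I_\sigma\equiv0$ for all $\sigma\in\cM_\gamma$, then $I_\gamma$ is a polynomial in $u$.
\end{lemma}

\begin{proof}
Write $\Var_+^2=\sum c_\lambda T^\lambda$. Transport $\gamma$ to a class $\gamma_+\in\cH_+$. By Proposition \ref{var}, $\sum c_\lambda T^\lambda\gamma_+=0$. Transport this equality back to $\cH_-$. By \eqref{equiv}, we obtain $\sum c_\lambda T^\lambda\gamma_\lambda=0$, where each $\gamma_\lambda$ is a transport of $\gamma$ along some admissible loop.

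By Proposition \ref{closure}(1) and the assumption, $I_{\gamma_\lambda}=I_\gamma$. Hence, by \eqref{shift},
\[
\sum c_\lambda I_\gamma(u-2\pi i\lambda)=0\qquad\text{in }\Pi_- .
\]
So for fixed $u\in\Pi_-$ the function $t\mapsto I_\gamma(u-2\pi it)$ is annihilated by $\Var_+^2$. It is also annihilated by $\Var_-^2$, directly by Proposition \ref{var}. Lemma \ref{twosided} shows that it is a polynomial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
We claim that for every $v\in\Pi_-$ the linear map
\begin{equation}\label{eval}
\cM_\gamma\to\C^r,\qquad \sigma\mapsto\bigl(I^1_\sigma(v),\dots,I^r_\sigma(v)\bigr),
\end{equation}
is onto. Otherwise some nontrivial combination $I=\sum c_jI^j$ satisfies $I_\sigma(v)=0$ for all $\sigma\in\cM_\gamma$. Let $\delta$ be a vertex of a component meeting $\gamma$. For $\lambda$ in the stabilizer of this component we have $T^\lambda\delta\in\cM_\gamma$, so $I_\delta(v-2\pi i\lambda)=0$. By Proposition \ref{dense} these points are dense in a vertical line, and therefore $I_\delta\equiv0$. By Lemma \ref{poly}, $I_\gamma$ is a polynomial. This contradicts the assumption of the theorem and proves the claim.

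Suppose now that $R(u,I^1_\gamma,\dots,I^r_\gamma)\equiv0$, where $R$ has coefficients in $\cK$. After clearing denominators the coefficients are entire. By Proposition \ref{closure}(2) and the surjectivity of \eqref{eval}, the polynomial $R(v,\cdot)$ vanishes on $\C^r$ for every $v\in\Pi_-$. Hence $R=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\overline X=\C P^2$. The residues are $a_1,\dots,a_k$ and $-a_\infty$, so (A) and (B) hold. Elements of $\cI$ are analytic on the interval of definition of the ovals, so it suffices to consider their germs at one point outside $\Sigma$.

(1) Here $\Var_+=T^{-a_\infty}-1$. If an element of $\cI$ is a polynomial, continue it to $\Pi_+$ and apply Proposition \ref{var}. Its second difference vanishes, so its degree is at most one. The statement now follows from Theorem \ref{general}.

(2) Suppose that $I,I',\dots,I^{(m)}$ are linearly dependent modulo $\C+\C u$. Then $I$ solves a linear equation with constant coefficients, so $I\in\cK$. This contradicts (1) with $r=1$. Hence (1) applies to $I,I',\dots,I^{(m)}$. An algebraic differential equation in $h$ would become one in $u$ with coefficients in $\cK$, so $I$ is hypertranscendental.

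(3) In this case $\gamma$ is a vanishing cycle, up to sign. By the Weierstrass approximation theorem, the integrals of polynomial one-forms over three given ovals can be made close to any three numbers. So $\cI\not\subset\C+\C u$, and $\cM_\gamma\ne0$ by Lemma \ref{poly}. Thus $\gamma$ is not an isolated vertex, and $\gamma\in\cM_\gamma$. If $I_\gamma=A+Bu$, apply Proposition \ref{closure}(2) to this identity with $\sigma=0$. We get $A=B=0$.
\end{proof}

\section{The exponential case: proof of Theorem \ref{volterra}}

By symmetry we assume $a\le b$. Let $X=(\C^*)^2$ and
\[
\phi=a(\log x+1-x)+b(\log y+1-y),\qquad \theta=d\phi .
\]
In the complete metric $|dx/x|^2+|dy/y|^2$ we have $|\theta|^2=a^2|1-x|^2+b^2|1-y|^2$. So $\theta$ is tame, with the single nondegenerate zero $(1,1)$. Therefore Section \ref{sec:transport} and Proposition \ref{closure} apply, with $\Pi_-=\{\re u<0\}$. The orbits form a family of vanishing cycles $\gamma(u)$, $u<0$. Their period $\tau(u)$ is, up to sign, the integral of $\varpi/\theta$ with $\varpi=dx\wedge dy/xy$. The formulas \eqref{conv} and \eqref{laplace} below are classical, see \cite{Ro,Sh}.

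For $w<0$ let $x_-(w)<1<x_+(w)$ be the roots of $\log x+1-x=w$. They satisfy $d\log x/dw=1/(1-x)$. If $|1-x|\le1/2$, then $|\re w|\le C|1-x|^2$. This gives the a priori bound
\begin{equation}\label{apriori}
|1-x_\pm(w)|^{-1}\le C'\bigl(1+|\re w|^{-1/2}\bigr),
\end{equation}
so both roots extend holomorphically to $\re w<0$. The root $x_-$ is a power series in $e^w$ for $\re w\ll0$, so it is $2\pi i$-periodic. On the other hand, the differential equation shows that $x_+(w+2\pi i)-x_+(w)\to-2\pi i$ as $w\to-\infty$.

For all $u\in\Pi_-$ the cycle $\gamma(u)$ is formed by the four arcs
\[
r\longmapsto\bigl(x_\pm(ru/a),\,x_\pm((1-r)u/b)\bigr),\qquad 0\le r\le1,
\]
with independent signs. With $f=(1-x_-)^{-1}+(x_+-1)^{-1}$ we get
\begin{equation}\label{conv}
\tau(u)=-\frac{u}{ab}\int_0^1f(ru/a)\,f((1-r)u/b)\,dr .
\end{equation}

\begin{lemma}\label{linked}
$\langle\gamma,T^{-a}\gamma\rangle\ne0$.
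\end{lemma}

\begin{proof}
Take real $u\ll0$. We have to intersect the real oval $\gamma(u)$ with $\gamma(u+2\pi ia)$ in $X$. On the second curve $xe^{1-x}=e^{ru/a+2\pi ir}$, so $x$ can be positive only for $r=0$ or $r=1$. By the properties of $x_\pm$, the value $r=1$ gives exactly one common point, $(x_-(u/a),1)$. The value $r=0$ gives no common point if $a<b$, and exactly one, $(1,x_-(u/b))$, if $a=b$.

Near the first point $y$ is a coordinate on the leaf. In terms of $\rho=\pm\sqrt{1-r}$, the curve $\gamma(u)$ is $y=1+\rho\sqrt{-2u/b}+O(\rho^2)$, and the second curve is given by the same formula with $u+2\pi ia$ in place of $u$. The ratio of their tangent vectors is $\sqrt{1+2\pi ia/u}$, which is not real. At the second point, if it is present, the ratio is the same. So the intersections are transversal and have the same sign.
\end{proof}

\begin{lemma}\label{indep}
The functions $\tau(u+2\pi iaj)$, $j\in\Z$, are linearly independent.
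\end{lemma}

\begin{proof}
For $s>0$ we have
\begin{equation}\label{laplace}
\int_{-\infty}^0e^{su}\tau(u)\,du=\iint_{x,y>0}e^{s\phi}\,\frac{dx\,dy}{xy}
=\frac{e^{(a+b)s}\,\Gamma(as)\Gamma(bs)}{(as)^{as}(bs)^{bs}} .
\end{equation}
Let $\widehat\tau(s)$ be the same integral over $(-\infty,-1]$. It differs from \eqref{laplace} by an entire function. By \eqref{apriori} and \eqref{conv}, $\tau=O(|u|)$ as $u\to\infty$ in any horizontal half-strip. Cauchy's theorem therefore gives
\[
\int_{-\infty}^{-1}e^{su}\tau(u+2\pi iaj)\,du=e^{-2\pi iajs}\,\widehat\tau(s)+(\text{an entire function}).
\]
A nontrivial linear relation would make $\widehat\tau$ a quotient of entire functions. But the right-hand side of \eqref{laplace} is ramified at $s=0$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{volterra}]
Let $R(u,\tau,\dots,\tau^{(m)})\equiv0$, where $R$ has entire coefficients. By Lemma \ref{linked}, all the cycles $T^{ja}\gamma$ lie in one component, and this component meets $\gamma$. By Proposition \ref{closure}(2), every linear combination of the functions $\tau(u+2\pi iaj)$ satisfies the same equation. By Lemma \ref{indep}, the Wronskian of $m+1$ of these functions is not identically zero. At a point $v$ where it does not vanish, the $m$-jets of the combinations fill $\C^{m+1}$, so $R(v,\cdot)=0$. Hence $R=0$.
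\end{proof}

\section{Proof of Theorem \ref{return}}

Denote by $\cP_\mu(x)$ the return map of \eqref{focus}, where $\mu=(\alpha,c_{jl})$. Its Taylor coefficients are real analytic functions on the whole parameter space. Let $S_m$ be the set of $\mu$ for which the monomials of degree at most $m$ in $x,\cP_\mu,\dots,\cP_\mu^{(m)}$ are linearly dependent. It is an analytic set, defined by the vanishing of minors formed from Taylor coefficients. It suffices to show that each $S_m$ is proper. Suppose that some $S_m$ is the whole space.

Bring the quadratic system of Example \ref{LV}, with exponents $1,\sqrt2,\sqrt3$, to the form \eqref{focus} with $\alpha=0$. Perturb it by $\ep W$, where $W$ is the radial field $\dot z=z$. The return map is $x+\ep J_\ep(x)$, where $J_\ep(x)$ is analytic in $(x,\ep)$. Its multiplier is $e^{2\pi\ep}$, so $J_0(x)=2\pi x+O(x^2)$.

For $\ep\ne0$, the variables $x,J_\ep,\dots,J_\ep^{(m)}$ and $x,\cP,\dots,\cP^{(m)}$ are related by an invertible affine substitution. Hence $R_\ep(x,J_\ep,\dots,J_\ep^{(m)})=0$ for some polynomial $R_\ep$ of degree at most $m$ and of norm one. Passing to a convergent subsequence as $\ep\to0$, we see that $J_0$ is differentially algebraic.

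Let $u(x)$ be the restriction of $\log H$ to the transversal. The Poincar\'e--Pontryagin formula reads
\[
u'(x)J_0(x)=I(u(x)),\qquad I=\int_\gamma\theta(W)\,dt .
\]
The time form $dt$ is a constant multiple of the Gelfand--Leray form of $M^{-1}dx\wedge dy$, so $I$ is a nonzero element of $\cI$. The function $u'(x)$ is rational, so $u(x)$ and its local inverse are differentially algebraic. Therefore $I$ is differentially algebraic, contrary to Theorem \ref{main}. \qed

\end{document}
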